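\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\La}{\Lambda}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pot}[1]{[\![#1]\!]}
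\newcommand{\rpot}[1]{(\!(#1)\!)}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Hyperbolic localization without linearizability]{Hyperbolic localization without linearizability\\ and without affine stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every $\Gm$-action on an algebraic space is \'etale locally linearizable, and obtain Braden's theorem for all spaces locally of finite type over any base. For algebraic stacks with quasi-separated diagonal, locally of finite type over an excellent base, we allow arbitrary stabilizers. The attractor is always algebraic over the stack of fixed points, the latter is algebraic if and only if a valuative condition holds, and in that case Braden's theorem is true.
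\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Braden's theorem \cite{Br03}, \cite{DG14} compares two ways of restricting a sheaf on a space with $\Gm$-action to the fixed locus. Richarz \cite{Ri19} proves it for algebraic spaces over an arbitrary base, provided the action is \'etale locally linearizable. It has since been extended to quasi-separated algebraic stacks with affine stabilizers \cite{KPS24}, \cite{De25}. This is the range in which Tannaka duality and the local structure theorems of Alper--Hall--Rydh are available. Here we go beyond that range. For spaces, no condition on the action or on the diagonal is needed. For stacks with arbitrary stabilizers, the theorem holds as soon as the stack of fixed points is algebraic, which is needed in order to state it.

\subsection{Statement of results}
Let $S$ be a scheme, and let $X/S$ be an algebraic space or stack with $\Gm$-action. Write $(\bbA^1)^\pm$ for the affine line with the action of weight $\pm1$. The fixed points, the attractor and the repeller are defined by
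\[
X^0(T)=\Hom_S^{\Gm}(T,X),\qquad X^\pm(T)=\Hom_S^{\Gm}((\bbA^1_T)^\pm,X).
\]
Evaluation at $0$ and at $1$ gives $q^\pm\colon X^\pm\to X^0$ and $p^\pm\colon X^\pm\to X$. The constant maps give a section $i^\pm$ of $q^\pm$.

\begin{thmA}
Every algebraic space $X/S$ with $\Gm$-action has a $\Gm$-equivariant \'etale covering by affine schemes. Consequently $X^0$ is a closed subspace of $X$, and $X^\pm$ is an algebraic space which is affine over $X^0$.
\end{thmA}

Let $\La=\mathbb Z/n$ with $n$ invertible on $S$. If $X$, $X^0$, $X^\pm$ are algebraic and locally of finite type over $S$, there is Braden's transformation
\begin{equation}\label{braden}
L^-:=(q^-)_*(p^-)^!\longrightarrow (q^+)_!(p^+)^*=:L^+
\end{equation}
of functors $D(X,\La)\to D(X^0,\La)$. Following Verdier \cite{Ve83}, we call a bounded below complex \emph{monodromic} if its cohomology sheaves are ind-locally constant and tame along every geometric orbit, cf.\ Definition \ref{mondef}.

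\begin{thmB}
Let $S$ be any scheme, and let $X/S$ be an algebraic space locally of finite type with any $\Gm$-action. Then \eqref{braden} is an isomorphism on\smallskip\\
i) all monodromic complexes;\smallskip\\
ii) the triangulated category generated by the possibly unbounded complexes whose pullbacks along the action and the projection $\Gm\times X\to X$ are isomorphic.
\end{thmB}

The main work lies in the following result.

\begin{thmC}
Let $S$ be an excellent scheme. Let $X/S$ be an algebraic stack locally of finite type, with quasi-separated diagonal and with a $\Gm$-action.\smallskip\\
i) The maps $q^\pm\colon X^\pm\to X^0$ are representable by algebraic stacks of finite presentation.\smallskip\\
ii) If one of $X^0$, $X^+$, $X^-$ is algebraic, then all three are algebraic and locally of finite type. This happens if and only if
\begin{itemize}
\item[(V)] for every complete discrete valuation ring $(V,\fm)$ over $S$, the functor $X^0(V)\to\lim_mX^0(V/\fm^m)$ is essentially surjective.
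\end{itemize}
Condition \textup{(V)} holds if, for all such $V$ with fraction field $K$ and all $x\in X(V)$, no abelian variety which is a quotient of $\Aut(x_K)^\circ$ has a non-trivial torus in the special fiber of its N\'eron model.\smallskip\\
iii) If \textup{(V)} holds, then \eqref{braden} is an isomorphism on all monodromic complexes.
\end{thmC}

Thus the only possible obstruction is the degeneration of an abelian variety to a group containing a torus. It does occur, cf.\ Example \ref{tate}. It is absent if the stabilizers are affine, or if they are subgroups of a fixed algebraic group over a base field.

For the trivial action, $X^0$ and $X^+$ are the stacks $\mathrm{Grad}(X)$ and $\mathrm{Filt}(X)$ of \cite{HL14}, and every bounded below complex is monodromic. In the situations of Theorems B i) and C iii), hyperbolic localization commutes with base change and with nearby cycles, cf.\ Corollary \ref{functorial}.

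\subsection{Link to the literature and strategy of proof}
\textbf{Theorem A.} The existence of an equivariant affine \'etale cover is the standing hypothesis of \cite{Ri19}. For quasi-separated spaces it is known by \cite{AHR20}, \cite{AHR25} and, without finiteness conditions, by \cite{AHHR24}. We reduce to that case by passing to the identity component of a smooth groupoid, a construction in the spirit of \cite[\S6.8]{LMB00}.\smallskip\\
\textbf{Theorem B.} In \cite[Thm.~B]{Ri19} the action is locally linearizable, $X/S$ is locally of finite presentation, and the complex is a bounded below object of the category in ii). Over noetherian bases there are motivic versions without boundedness, e.g.\ \cite{Ph24}. Our proof is a variant of Braden's, cf.\ also \cite[\S IV.6]{FS21}. The idea of trivializing tame monodromy by a power of the action is Verdier's. For constructible complexes our monodromy condition is sharp, cf.\ Proposition \ref{sharp}.\smallskip\\
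\textbf{Theorem C.} For quasi-separated stacks with affine stabilizers, algebraicity is \cite[Prop.~1.1.2]{HL14}, cf.\ also \cite{HR19}, \cite{Ro22}. In that setting Braden's theorem is due to Kinjo--Park--Safronov \cite[App.~A]{KPS24} and, over excellent bases, to Descombes \cite[Thm.~3.1]{De25}. Without affine stabilizers, both Tannaka duality and the local structure theorem fail \cite{HR19}, \cite{AHR20}. We proceed as follows.
\begin{enumerate}
\item Show that an $R\rpot z$-point of $X$ which is invariant under loop rotation is constant. The pattern of stratifying by gerbes and gluing is taken from \cite{HR19}. The new ingredient is the case of abelian varieties, Lemma \ref{abelian}.
\item Deduce that equivariant formal arcs in $X$ extend to $\bbA^1$. This gives i).
\item Prove iii) on equivariant versal deformations in the sense of Rim \cite{Rim80}. These need not come from equivariant charts of $X$. It suffices to algebraize their finite covers.
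\end{enumerate}
We do not know whether the hypotheses on $S$ and on the diagonal in Theorem C, or the boundedness in Theorem B i), can be removed.

\subsection{Structure of the manuscript}
Theorems A and B are proven in \S\ref{s1} and \S\ref{s2}. Parts i) and ii) of Theorem C occupy \S\ref{s3}, and part iii) is proven in \S\ref{s4}. Base change and nearby cycles are treated in \S\ref{s5}.

\subsection{Notation}
Algebraic spaces and stacks are as in \cite{StaPro}, so no separation axiom is implicit. We use the six operations of \cite{LZ12}, and $D^+(X)$ denotes the category of locally bounded below complexes of $\La$-modules. Projections are denoted by $\pr$. An equivariant map of stacks $Z\to X$ is a map $[Z/\Gm]\to[X/\Gm]$ over $B\Gm$. Theorems A, B and C are local on $S$, so in their proofs we take $S$ affine.

\section{Spaces with $\Gm$-action}\label{s1}

\subsection{Identity components}
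A smooth algebraic space over an algebraically closed field is covered by irreducible open subspaces, namely the images of connected \'etale charts. Hence its connected components are open and geometrically irreducible.

\begin{lem}\label{components}
Let $E\to T$ be a smooth map of algebraic spaces with a section $e$. The union $E^\circ$ of the connected components of the points $e(t)$ in the geometric fibers $E_t$ is open in $E$.
\end{lem}
\begin{proof}
We may assume that $T$ is affine. For affine $E$ the lemma is [EGA IV, 15.6.5]. In general, $e$ lifts \'etale locally on $T$ to an affine \'etale chart of $E$. Therefore $E^\circ$ contains an open neighborhood $\Omega$ of $e(T)$. Apply this to $\pr_1\colon E\times_TE\to E$ and its diagonal section. We get an open neighborhood $\Omega'$ of the diagonal which consists of pairs lying in the same component of a geometric fiber. Since these components are irreducible, $E^\circ=\pr_1(\Omega'\cap\pr_2^{-1}\Omega)$. This set is open.
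\end{proof}

\begin{prop}\label{qscover}
An algebraic stack $Y$ with quasi-separated diagonal is covered by representable \'etale maps $Y'\to Y$ with $Y'$ quasi-compact and quasi-separated. If $Y$ has separated diagonal, the $Y'$ may be chosen with separated diagonal.
\end{prop}
\begin{proof}
Let $U\to Y$ be smooth with $U$ affine, and consider the groupoid $R=U\times_YU$. Apply Lemma \ref{components} to its source map and unit section to get an open subspace $R^\circ\subset R$. Let $g\colon u\to u'$ be a geometric point of $R^\circ$. Composition with $g$ is an isomorphism of source fibers $R_{u'}\to R_u$, and it maps $R^\circ_{u'}$ onto $R^\circ_u$. Thus $R^\circ$ is a subgroupoid.

Let $\Omega\subset R^\circ$ be a quasi-compact open neighborhood of the unit section. The open subsets $\Omega_u$ and $\Omega_{u'}\,g$ of the irreducible space $R^\circ_u$ meet. So $g=\omega'^{-1}\omega$ with $\omega,\omega'\in\Omega$. Hence $R^\circ$ is an image of $\Omega\times_U\Omega$, and it is quasi-compact. It is quasi-separated (resp.\ separated) because $R$ is.

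It follows that $Y'=[U/R^\circ]$ is quasi-compact and quasi-separated (resp.\ has, in addition, separated diagonal). The map $Y'\to Y$ is smooth because $U\to Y$ is. Its diagonal is an open immersion because $R^\circ\to R$ is. So it is representable and \'etale, and it has the same image as $U$.
\end{proof}

\subsection{Linearization}

\begin{proof}[Proof of Theorem A]
The map $\Gm\times X\to X\times X$ is a monomorphism into $\Gm\times X\times X$ followed by a projection. So $Y=[X/\Gm]$ has separated diagonal. Let $Y'\to Y$ be as in Proposition \ref{qscover}. The stabilizers of $Y'$ are subgroups of finite type of $\Gm$, hence of multiplicative type.

By \cite[Thm.~1.9]{AHHR24}, a quasi-compact quasi-separated stack with separated diagonal and such stabilizers has a representable \'etale cover by a cohomologically affine stack $W$. Then $W\times_YX$ is an algebraic space with an equivariant \'etale map to $X$. It is affine over $W$, hence an affine scheme by Serre's criterion. These schemes cover $X$ as $Y'$ varies. The remaining assertions now follow from \cite[Thm.~A]{Ri19}.
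\end{proof}

We record the following complement to \cite[Lem.~1.11]{Ri19}. Put $\bbA^1_{T,m}=\Spec_T\calO_T[z]/z^{m+1}$.

\begin{cor}\label{formalspace}
For every algebraic space $X/S$ with $\Gm$-action, $X^+(T)=\lim_m\Hom^{\Gm}_S(\bbA^1_{T,m},X)$.
\end{cor}
\begin{proof}
For affine $X$ and $T$ this holds because a graded map to $\calO(T)\pot z$ lands in $\calO(T)[z]$. Let $U\to X$ be equivariant and \'etale with $U$ affine. The spaces $U^0=U\times_XX^0$ cover $X^0$ \cite[Lem.~1.10]{Ri19}. An equivariant formal arc in $X$ lifts uniquely to $U$ once its value at $0$ is lifted. It remains to prove the same for $g\in X^+(T)$.

The lifts of $g$ are the equivariant sections of the \'etale map $E=\bbA^1_T\times_XU\to\bbA^1_T$. Two such sections which agree at $0$ agree on an invariant open neighborhood of the zero section, hence everywhere. So existence is \'etale local on $T$. By Theorem A for $E$ we may then assume that $E$ and $T$ are affine. In that case the formal section algebraizes by the first sentence of the proof.
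\end{proof}

\section{Hyperbolic localization for spaces}\label{s2}

Sections \ref{construction}--\ref{contraction} apply to algebraic stacks as well.

\subsection{Construction of $L^-\to L^+$}\label{construction}
Call a commutative square
\begin{equation}\label{square}
\begin{CD}
Z' @>g'>> Z\\
@Vf'VV @VVfV\\
Y' @>g>> Y
\end{CD}
\end{equation}
\emph{almost cartesian} if $f$ is locally of finite type and $Z'\to Z\times_YY'$ is \'etale. Such a square has an \emph{exchange map} $g'^*f^!\to f'^!g^*$. In the cartesian case it is adjoint to the base change isomorphism, and in general one restricts it to $Z'$. Exchange maps are compatible with horizontal and vertical pasting.

The map $(i^+,i^-)\colon X^0\to X^+\times_XX^-$ is \'etale, by \cite[Prop.~1.17]{Ri19} for spaces and by Lemma \ref{etale} for stacks. Let $\beta_X$ be the resulting exchange map. Then \eqref{braden} is the composition
\begin{equation}\label{three}
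(q^-)_*(p^-)^!\longrightarrow(i^-)^*(p^-)^!\xrightarrow{\ \beta_X\ }(i^+)^!(p^+)^*\longrightarrow(q^+)_!(p^+)^*,
\end{equation}
where the outer maps come from adjunction and $q^\pm i^\pm=\id$. For spaces this is \cite[Constr.~2.2]{Ri19}.

\subsection{Monodromic complexes}
Let $[N]$ be the $N$-th power map of $\Gm$, and let $\pi\colon\widetilde{\mathbb G}\to\Gm$ be the limit of all $[N]$. Over an algebraically closed field $k$, this is the maximal tame cover up to a universal homeomorphism.

\begin{dfn}\label{mondef}
A sheaf $\calF$ on $\Gm\times T$ is \emph{tame} if $\pi^*\calF$ is constant on every geometric fiber over $T$. A complex in $D^+(\Gm\times T)$ is \emph{tame} if its cohomology sheaves are. A complex in $D^+(X)$ is \emph{monodromic} if its pullback along the action $a\colon\Gm\times X\to X$ is tame.
\end{dfn}

The scheme $\widetilde{\mathbb G}_k$ is connected, and $H^1(\widetilde{\mathbb G}_k,M)=0$ for all $\La$-modules $M$. So tame sheaves are stable under kernels, cokernels, extensions and filtered colimits. In particular, the bounded below complexes which are monodromic in the sense of \cite{Ri19} are monodromic in our sense.

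\begin{lem}\label{kummer}
Let $\calF$ be a tame sheaf on $\Gm\times T$, and put $\calB=\calF|_{1\times T}$. Then $R^0\pr_*\pi^*\calF\simeq\calB$ and $\pi^*\calF\simeq\pr^*\calB$.
\end{lem}
\begin{proof}
The restriction map $R^0\pr_*\pi^*\calF\to\calB$ is injective because $\pi^*\calF$ is fiberwise constant. For surjectivity, let $T$ be affine and $e\in\calB(T)$. Let $E\to\Gm\times T$ be the \'etale algebraic space representing $\calF$. Then $e$ is a section of the smooth map $E\to T$.

Choose an affine \'etale $W\to E$ whose image contains $e(T)$. The geometric fibers of $W\to\Gm\times T$ have at most $d$ points for some $d$. Each $E^\circ_t\to\mathbb G_{m,t}$ is a Kummer cover. Its degree is at most $d$, since the image of $W_t$ meets it in a dense open subset. Put $N=d!$ and $E'=[N]^*E$. By Lemma \ref{components} the map $E'^\circ\to\Gm\times T$ is \'etale. It is fiberwise an isomorphism, hence an isomorphism. Thus $e$ extends to a section of $[N]^*\calF$.

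We obtain a map $\pr^*\calB\to\pi^*\calF$ of fiberwise constant sheaves. It is bijective along the unit section, hence bijective.
\end{proof}

\begin{lem}\label{tame}
i) For $f\colon T'\to T$, tame complexes are preserved by $(1\times f)^*$; by $(1\times f)^!$ if $f$ is locally of finite presentation; by $(1\times f)_*$ if $f$ is schematic, quasi-compact and quasi-separated; and by $(1\times f)_!$ if $f$ is schematic, separated and of finite type. The same holds for monodromic complexes and equivariant maps.\smallskip\\
ii) Let $j\colon\Gm\times T\to\bbA^1\times T$ be the inclusion. If $\calG$ is tame, then $\pr_*j_!\calG=0$ and $\pr_!j_*\calG=0$.
\end{lem}
\begin{proof}
The case of $(1\times f)^*$ is clear, and the statement on monodromic complexes follows from the one on tame complexes by smooth base change. We may assume that $T$ is affine, and in the case of $f^!$ that $T'$ is affine too. The remaining functors in i), and the functor $\pr_*j_!$, are then left exact up to a shift. Their cohomology sheaves commute with filtered colimits of sheaves.

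By Lemma \ref{kummer}, a tame sheaf $\calF$ embeds into the tame sheaf $\pi_*\pi^*\calF=\operatorname{colim}_N[N]_*\pr^*\calB$. Hence it has a right resolution by sheaves of this form. By the hypercohomology spectral sequences it is enough to treat $\calG=[N]_*\pr^*\calB$.

The functors in i) commute with $[N]_*$ and with $\pr^*$, which proves i). Since $[N]$ extends to a finite endomorphism of $\bbA^1$, we have $\pr_*j_!\calG=\pr_*j_!\pr^*\calB$. This vanishes by homotopy invariance \cite[Cor.~2.8]{Ri19}.

Finally, each complex in ii) is obtained by extending $\calG$ to $\mathbb P^1\times T$, with $!$ at one of the points $0,\infty$ and with $*$ at the other, and pushing forward. So the second vanishing follows from the first by inversion on $\Gm$.
\end{proof}

\subsection{The contraction lemma}\label{contraction}
The following homotopy argument is standard for equivariant complexes, cf.\ \cite{DG14} and the references there.

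\begin{lem}\label{contract}
Let $q\colon Y\to Z$ be locally of finite type with a section $i$, and let $\Gm$ act on $Y$. Assume that the action or its inverse extends to a $Z$-morphism $h\colon\bbA^1\times Y\to Y$, and that $h|_1\simeq\id$, $h|_0\simeq iq$ and $h\circ(1\times i)\simeq i\circ\pr$ over $Z$. Then $q_*\calA\to i^*\calA$ and $i^!\calA\to q_!\calA$ are isomorphisms for every monodromic $\calA$.
\end{lem}
\begin{proof}
For $g\colon Y'\to Y$ put $H(Y',g)=(qg)_*g^*\calA$. This is contravariant in $(Y',g)$. We must show that $\alpha\colon H(Y,\id)\to H(Z,i)$ is invertible. The map $q$ and the sections $0$ and $1$ give
\[
\gamma\colon\ H(Z,i)\longrightarrow H(Y,iq)\xleftarrow{\ \simeq\ }H(\bbA^1\times Y,h)\longrightarrow H(Y,\id).
\]
The middle arrow is invertible by Lemma \ref{tame} ii), because $h^*\calA$ is tame on $\Gm\times Y$.

The pullback maps from $H(Y,\id)$ to these four terms are compatible, so $\gamma\alpha=\id$. Restriction along $i$ identifies $\alpha\gamma$ with the same zigzag for $Z$ in place of $Y$. There all three arrows are invertible, since the complex on $\bbA^1\times Z$ is pulled back from $Z$. Hence $\alpha$ is invertible.

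For the second map, argue in the same way with the covariant functor $(qg)_!g^!\calA$. Note that $h^!\calA=h^*\calA(1)[2]$ on $\Gm\times Y$.
\end{proof}

The lemma applies to $q^\pm\colon X^\pm\to X^0$ with $h(s,g)(z)=g(sz)$. If $p^-$ is locally of finite presentation, it shows together with Lemma \ref{tame} i) that \emph{the outer maps in \eqref{three} are isomorphisms on monodromic complexes}.

\subsection{Proof of Theorem B}

\begin{thm}\label{spaces}
Let $X/S$ be an algebraic space locally of finite type with $\Gm$-action. Then all three maps in \eqref{three} are isomorphisms on monodromic complexes.
\end{thm}
\begin{proof}
If $U\to X$ runs through an equivariant affine \'etale cover, then the $U^0$ and $U^\pm$ form \'etale covers of $X^0$ and $X^\pm$ \cite[Thm.~1.8]{Ri19}. The subscheme $U^-\subset U$ is cut out by finitely many homogeneous generators, so $p^-$ is locally of finite presentation. It remains to treat $\beta_X$. This map is compatible with \'etale pullback, so we may assume that $X$ is affine.

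Then $p^\pm$ are closed immersions and $X^0=X^+\cap X^-$. By base change, $\beta_X$ is invertible on complexes supported on $X^+$. It is therefore enough to prove:
\[
\text{if $\calA$ is monodromic and $\calA|_{X^+}=0$, then $L^-\calA=0$.}
\]
Embed $X$ equivariantly as a closed subscheme of an affine space $V$ with linear action. Since $X^\pm=X\cap V^\pm$, we may push $\calA$ forward and assume $X=V$. Replacing $S$ by $V^0$, we have $V=V^+\times_SV^-$.

Let $\rho\colon V\to V^-$ be the projection, and let $u\colon V\setminus V^-\to V$ be the inclusion. There is a distinguished triangle
\[
L^-\calA\longrightarrow(q^-)_*\rho_!\calA\longrightarrow(q^-)_*\rho_!u_*u^*\calA\longrightarrow.
\]
The complex $\rho_!\calA$ is monodromic and vanishes along the zero section. So the middle term is zero by Lemma \ref{contract}.

For the last term, let $x=(x_1,\dots,x_r)$ be coordinates on $V^+$, graded by their positive weights. Compactify $V^+$ to $P=\Proj\calO_S[x,w]$ with $\deg w=1$. Then $V$ and $Y=(P\setminus\{x=0\})\times V^-$ form an open cover of $P\times V^-$ with intersection $V\setminus V^-$. Since $P$ is proper, the last term is the direct image to $S$ of $k_!u^*\calA$, where $k\colon V\setminus V^-\to Y$ is the inclusion.

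The inverse action on $Y$ extends to $\bbA^1$ by
\[
h(s,[x:w],y)=([x:sw],\,s^{-1}\cdot y).
\]
It contracts $Y$ onto $\{w=0\}\times\{0\}$, where the monodromic complex $k_!u^*\calA$ vanishes. So the last term is zero by Lemma \ref{contract}.
\end{proof}

This proves Theorem B i). For ii) we may assume $a^*\calA\simeq\pr^*\calA$. The proofs of Lemma \ref{contract} and Theorem \ref{spaces} use monodromy and boundedness only through Lemma \ref{tame}. Its part i) is replaced by the stability of the condition $a^*\calA\simeq\pr^*\calA$ under the four operations, which is base change as in \cite[Lem.~2.5]{Ri19}. Its part ii) holds for $\calG=\pr^*\calB$ with $\calB$ unbounded. Indeed, for $\pr\colon\bbA^1_T\to T$ we have $\pr_!\pr^!=\id$, so $\pr^*=\pr^!(-1)[-2]$ is fully faithful and $\pr_*\pr^*=\id$. This proves Theorem B ii).

\subsection{Sharpness}
The next proposition shows that a class of constructible $\mathbb F_\ell$-complexes which satisfies Braden's theorem, and which is stable under equivariant pullback and extension by zero, consists of monodromic complexes. The Euler characteristic argument is familiar from \cite{GL96}.

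\begin{prop}\label{sharp}
Let $k$ be algebraically closed and $\calG\in D^b_c(\mathbb G_{m,k},\mathbb F_\ell)$. Then \eqref{braden} is an isomorphism for $j_!\calG$ on $(\bbA^1_k)^-$ if and only if $\calG$ is tame.
\end{prop}
\begin{proof}
We have $L^+j_!\calG=0$ and $L^-j_!\calG=R\Gamma(\bbA^1,j_!\calG)$. Let $\calG$ be perverse. Then the latter complex lies in degree $0$, by Artin vanishing and because $\mathcal H^{-1}\calG$ has no punctual sections. By Grothendieck--Ogg--Shafarevich, its dimension is the sum of the Swan conductors at $0$ and $\infty$ and of the total dimensions of the vanishing cycles at the points of $\Gm$. This sum is zero if and only if $\calG$ is lisse and tame. The general case follows by taking perverse cohomology.
\end{proof}

\section{Stacks with $\Gm$-action}\label{s3}

In \S\ref{s3} and \S\ref{s4}, let $X/S$ be as in Theorem C.

\subsection{Preliminaries}
We use the following results.
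\begin{enumerate}
\item[(T1)] If $R$ is a complete noetherian local ring, $I\subset R$ is a proper ideal and $Y$ is an algebraic stack, then $Y(R)=\lim Y(R/I^m)$ \cite[Tag 07X8]{StaPro}.
\item[(T2)] The same holds for every $I$-adically complete ring $R$ if $Y$ is a quasi-compact quasi-separated algebraic space \cite[Thm.~1.1]{Bh16}.
\item[(T3)] If $R$ is excellent with $b$-adic completion $R'$ for some $b\in R$, then $Y(R)=Y(R')\times_{Y(R'[1/b])}Y(R[1/b])$ for every algebraic stack $Y$ \cite[Thm.~A]{HR23}.
\item[(T4)] A regular map of noetherian rings is a filtered colimit of smooth maps (Popescu) \cite[Tag 07GC]{StaPro}.
\item[(T5)] Let $Y\to Y'$ be an equivariant map of algebraic stacks locally of finite type over $S$. Let $Z\subset Z'$ be an equivariant square-zero thickening of affine schemes over $Y'$ with ideal $J$, and let $g\colon Z\to Y$ be an equivariant $Y'$-map. The groupoid of equivariant extensions of $g$ to $Z'$ is, functorially, the groupoid of null-homotopies of an obstruction $g^*\bbL_{Y/Y'}\to J[1]$ of complexes of graded modules. Forgetting the grading gives the non-equivariant problem. See \cite[Thm.~1.5]{Ol06} and \cite[\S1.4.2]{TV08}, applied over $B\Gm$.
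\end{enumerate}
In (T5), the graded $\Ext$-groups are direct summands of the ungraded ones. So \emph{an equivariant extension exists whenever some extension exists}. If $Z$ is noetherian, then $g^*\bbL_{Y/Y'}$ is represented by a complex of finite free graded modules in degrees $\le1$. For $\xi\in X^0(R)$ we write $\xi^*\bbL_{X/S}=\bigoplus_d\bbL_d$ for the weight decomposition, where the coordinate $z$ of $(\bbA^1)^+$ has weight $1$.

An equivariant map $Z\to X$ consists of a map on $Z$, an isomorphism on $\Gm\times Z$ and an identity on $\Gm^2\times Z$. So $X^0$ and $X^\pm$ are limit preserving fppf stacks. The $\Isom$-sheaves of $X^0$ are the fixed loci in those of $X$, hence algebraic spaces.

By Proposition \ref{qscover} for $[X/\Gm]$, the stack $X$ is covered by equivariant representable \'etale maps
\begin{equation}\label{cover}
X'\longrightarrow X\qquad\text{with $X'/S$ of finite presentation.}
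\end{equation}
We have $X'^0=X'\times_XX^0$ by \cite[Lem.~1.10]{Ri19}.

\subsection{The formal attractor}
Put $X^+_m(T)=\Hom_S^{\Gm}(\bbA^1_{T,m},X)$ and $\hat X^+=\lim_mX^+_m$. Thus $X_0^+=X^0$.

\begin{lem}\label{formal}
i) The map $\hat X^+\to X^0$ is representable by algebraic stacks of finite presentation. In particular, $\hat X^+$ is limit preserving.\smallskip\\
ii) The map $X^+\to\hat X^+$ is fully faithful.\smallskip\\
iii) Let $R$ be noetherian. A point of $\hat X^+(R)$ lies in $X^+(R)$ if its restriction to $R_{\mathrm{red}}$ lies in $X^+(R_{\mathrm{red}})$.
\end{lem}
\begin{proof}
i) It suffices to consider the fiber over $\xi\in X^0(R)$ with $R$ of finite type over $S$. Represent the dual of $\bbL_m$ by a complex $E^{-1}\to E^0\to E^1\to\cdots$ of finite free modules. Given a point of $X^+_{m-1}$ above $\xi$, the obstruction to extending it is represented by a cocycle $o\in E^1$. By (T5), the fiber of $X^+_m\to X^+_{m-1}$ over this point is
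\begin{equation}\label{cone}
\bigl[\{e\in E^0\mid de=o\}/E^{-1}\bigr],
\end{equation}
which is algebraic and of finite presentation. Only finitely many weights occur in $\tau_{\ge-1}\xi^*\bbL_{X/S}$. So for $m\gg0$ we have $\Ext^{i}(\bbL_m,-)=0$ on modules for $i\le 1$, and $X^+_m\to X^+_{m-1}$ is an isomorphism over $\xi$.

ii) For $g,g'\in X^+(T)$, apply Corollary \ref{formalspace} to the algebraic space $\Isom(g,g')$ over $\bbA^1_T$.

iii) Let $J^2=0$, and let the given point restrict to $g\in X^+(R/J)$. The complex $g^*\bbL_{X/S}$ has finitely many homogeneous generators in each degree. Hence the map of graded $\Ext$-groups
\[
\Ext^i(g^*\bbL_{X/S},J[z])\longrightarrow\Ext^i(g^*\bbL_{X/S},J[z]/z^{m+1})
\]
is bijective for $i\le1$ and $m\gg0$. By (T5), the lifts of $g$ to $X^+(R)$ and to $\hat X^+(R)$ are the same.
\end{proof}

By symmetry between $X^+$ and $X^-$, Theorem C i) follows from:

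\begin{thm}\label{effective}
The map $X^+\to\hat X^+$ is an isomorphism.
\end{thm}

\subsection{Invariant loops}
Let $(R,\fm)$ be a complete noetherian local ring. Put
\[
F_r=R[t_1^{\pm1},\dots,t_r^{\pm1}]\rpot z,\qquad F=F_0,\qquad t=t_1.
\]
An object $y$ over $F$ has two pullbacks $y(z)$ and $y(tz)$ to $F_1$. An \emph{invariant} object is an object $y$ together with an isomorphism $y(tz)\simeq y(z)$ which satisfies the cocycle condition over $F_2$. It is \emph{constant} if it is isomorphic, with this structure, to the pullback of an object over $R$. We use the same terms after tensoring all $F_r$ with an $R$-algebra, and after completing them along an ideal of $R$. Let $\hat F$ be the $\fm$-adic completion of $F$.

For the rest of this subsection, $R$ is a domain with fraction field $K$, and $Q_r=F_r\otimes_RK$, $Q=Q_0$.

\begin{lem}\label{descent}
i) Let $Y$ be an algebraic stack of finite presentation over $K$, and let $y$ be an invariant point of $Y$ with values in $Q$ or in $\hat F\otimes_RK$. There is a reduced closed substack $Y'\neq\emptyset$ of $Y$ such that $y$ factors through every non-empty open substack of $Y'$. If $Y$ is an algebraic space, then $y$ comes from a unique $K$-point.\smallskip\\
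ii) Base change is a tensor equivalence from $K$-vector spaces to invariant $Q$-modules. Hence invariant torsors over $Q$ under affine algebraic $K$-groups are constant.
\end{lem}
\begin{proof}
i) The proof is the same for both rings, so we consider $Q$. Its elements are certain series $g=\sum g_dz^d$ with $g_d\in K$. Taking the coefficient of $t^d$ is a $Q$-linear map $\kappa_d\colon Q_1\to Q$, and $\kappa_d(g(tz))=g_dz^d$. It follows that the invariant elements of $Q$ lie in $K$, and that $0$ and $Q$ are the only invariant ideals.

Let $Y'$ be a minimal closed substack through which $y$ factors. A strictly smaller closed substack pulls back to a non-zero invariant ideal, so its preimage is empty. Thus $Y'$ has the required properties. If $Y$ is an algebraic space, then $y$ factors through an affine open subscheme of $Y'$. The functions on this subscheme pull back to invariant elements.

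ii) The invariant structure on a module $M$ is a map $\rho\colon M\to M\otimes_QQ_1$ with $\rho(gm)=g(tz)\rho(m)$, which is the identity for $t=1$. Put $M_0=\{m\mid\rho(m)=m\otimes1\}$. Suppose that $\sum g_im_i=0$, where the $m_i\in M_0$ are linearly independent over $K$. Applying $\kappa_d\rho$ for all $d$ gives $g_i=0$. So $Q\otimes_KM_0\subset M$.

The coefficient of $t_2^d$ in the cocycle condition shows that $m_d=\kappa_d\rho(m)$ satisfies $\rho(m_d)=t^dm_d$, that is, $m_d\in z^dM_0$. Hence all $\kappa_d\rho$ vanish on $M'=M/(Q\otimes_KM_0)$.

The map $(\kappa_d)\colon M'\otimes_QQ_1\to\prod_dM'$ is injective. Indeed, up to a unit of $Q$, every element of the source comes from
\[
N\otimes_{R\pot z}R[t^{\pm1}]\pot z=\lim_m\,(N/z^m)[t^{\pm1}]\subset\prod_dN
\]
for some finite $R\pot z$-submodule $N\subset M'$. Thus $\rho=0$ on $M'$, and $M'=0$. So $M\mapsto M_0$ is inverse to base change. The claim on torsors follows by considering their coordinate rings.
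\end{proof}

Put $O_r=R[t_1^{\pm1},\dots,t_r^{\pm1}]\pot z\otimes_RK$. Since $R$ is excellent, the map $R\to R[t_1^{\pm1},\dots,t_r^{\pm1}]\pot z$ is regular. So $O_r$ and $Q_r=O_r[1/z]$ are regular domains. Recall that a rational section of an abelian scheme over a regular base is defined everywhere \cite[8.4, Cor.~6]{BLR90}. By \'etale descent the same holds for torsors under it.

\begin{lem}\label{abelian}
Let $R$ be normal, and let $A$ be an abelian variety over $K$. If $c\in A(Q_1)$ satisfies $c(t_1t_2,z)=c(t_1,z)+c(t_2,t_1z)$, then $c=\varphi(tz)-\varphi(z)$ for some $\varphi\in A(Q)$.
\end{lem}
\begin{proof}
The point $c$ extends to $A(O_1)$. Its value at $z=0$ is a map $\mathbb G_{m,K}\to A$. This map is constant, hence equal to $c(1,0)=0$.\smallskip\\
\emph{A formal solution.} Let $\calN$ be a smooth commutative group scheme over a local ring $V$. Let $c'\in\calN(V[t^{\pm1}]\pot z)$ be a cocycle which vanishes modulo $z^m$ with $m\ge1$. Its leading term is $\gamma(t)z^m$ with $\gamma\in\operatorname{Lie}(\calN)[t^{\pm1}]$, and $\gamma(t_1t_2)=\gamma(t_1)+t_1^m\gamma(t_2)$. The coefficient of $t_2^0$ shows that $\gamma=(t^m-1)v$ for a unique $v\in\operatorname{Lie}(\calN)$. By successive approximation, $c'=\varphi(tz)-\varphi(z)$ for a unique $\varphi\in\calN(V\pot z)$ with $\varphi(0)=0$. For $V=K$ and $c'=c$ we get $\varphi\in A(K\pot z)$. It remains to bound its denominators.\smallskip\\
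\emph{Codimension one.} Let $\fp\subset R$ be a prime of height one, and let $\calN_\fp$ be the N\'eron model of $A$ over $R_\fp$. By (T4), the ring $R[t^{\pm1}]\pot z\otimes_RR_\fp$ is a filtered colimit of smooth $R_\fp$-algebras. By the N\'eron property, $c$ extends to a point of $\calN_\fp$ with values in this ring. Since $\calN_\fp$ is separated, the extension is a cocycle vanishing at $z=0$. Uniqueness now shows that $\varphi\in\calN_\fp(R_\fp\pot z)$.\smallskip\\
\emph{Conclusion.} Let $u$ be a function on an affine neighborhood of $0\in A$. The local ring of $\calN_\fp$ at the origin of the special fiber is factorial. Write $u$ in lowest terms there, and let $h_\fp\in R_\fp\pot z$ be the pullback of the denominator along $\varphi$. Then $h_\fp(0)\ne0$. By spreading out $A$ and $u$, we see that $h_\fp$ is a unit for almost all $\fp$. Consider the $R\pot z$-module
\[
M=\{g\in K\pot z\mid h_\fp\, g\in R_\fp\pot z\ \text{for all }\fp\}.
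\]
It contains $1$ and $u(\varphi)$, it is $z$-adically separated, and $M\cap zK\pot z=zM$. So $M/zM$ embeds into $\bigcap_\fp h_\fp(0)^{-1}R_\fp$, which is a fractional ideal because $R$ is normal. Hence $M$ is finite over the $z$-adically complete ring $R\pot z$.

By Nakayama's lemma, the localization $M_{(z)}$ is generated by $1$. Thus $u(\varphi)\in R\pot z_{(z)}$ for all $u$. So $\varphi$ is a point of $A$ over the fraction field of $O_0$, and it extends to $A(O_0)$. The equation $c=\varphi(tz)-\varphi(z)$ holds because $O_1\to K[t^{\pm1}]\pot z$ is injective.
\end{proof}

\begin{prop}\label{generic}
Every invariant $Q$-point $y$ of an algebraic stack $Y$ of finite presentation over $K$ is constant.
\end{prop}
\begin{proof}
We may replace $R$ by its normalization in a finite extension $K'/K$. This normalization is finite over $R$, so $Q_r$ is replaced by $Q_r\otimes_KK'$. Suppose that $y$ becomes isomorphic to $x'\in Y(K')$, and put $K''=K'\otimes_KK'$. The descent datum of $y$ gives an invariant $Q$-point of the Weil restriction from $K''$ to $K$ of $\Isom(\pr_1^*x',\pr_2^*x')$. This is an algebraic space of finite presentation. By Lemma \ref{descent} i) the point is constant. So $x'$ descends to $K$, together with its isomorphism to $y$.

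A reduced noetherian stack is generically a gerbe \cite[Tag 06RC]{StaPro}. By Lemma \ref{descent} i) we may therefore assume that $Y$ is a gerbe over an affine scheme, and then that it is a gerbe over $K$. After a finite extension we have $Y=BG$ for an algebraic group $G$, and $R$ is normal. Now $y$ is an invariant $G$-torsor $P$.

There is a smooth connected commutative normal subgroup $H\subset G$ such that $G/H$ is affine \cite[Thm.~1]{Bri17}. By Lemma \ref{descent} ii), the torsor $P/H$ is constant. After a finite extension it has an invariant section. This reduces us to $G=H$.

By Chevalley's theorem \cite[9.2, Thm.~1]{BLR90}, there is an affine subgroup $N\subset G$ such that $A=G/N$ is an abelian variety. Over the fraction field of $Q$, the class of $P/N$ is killed by some integer $e\ge1$. Replace $N$ by the preimage of $A[e]$, which is again affine. Then $P/N$ has a rational section, hence a section. By Lemma \ref{abelian} it has an invariant section. So $P$ is induced from an invariant $N$-torsor, and Lemma \ref{descent} ii) applies.
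\end{proof}

\subsection{Proof of Theorem \ref{effective}}
Call $f\in\hat X^+(R)$ \emph{effective} if it lies in $X^+(R)$. By Lemma \ref{formal} ii) this property is fppf local on $R$. Since $f$ lifts \'etale locally along \eqref{cover}, we may assume that $X/S$ is of finite presentation. By limit preservation we may assume that $R$ is of finite type over $S$. If $f$ is effective over a completed local ring of $R$, then by (T4) it is effective over a smooth neighborhood of the corresponding point. So it suffices to treat all complete noetherian local rings $(R,\fm)$ over $S$.\smallskip\\
\emph{Step 1: translation into loops.} By (T1), $f$ comes from a map $\Spec R\pot z\to X$. By (T2) for the $\Isom$-spaces, its formal equivariance comes from an isomorphism $f(tz)\simeq t\cdot f(z)$ over $R[t^{\pm1}]\pot z$ which satisfies the cocycle condition. Hence
\[
y=z^{-1}\cdot f(z)\in X(F)
\]
is an invariant point. Its formation commutes with passage to quotients of $R$.

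If $f$ is effective, then $y$ is constant with value $f(1)$. Conversely, suppose that $y$ is constant with value $x\in X(R)$. By (T3), the map $z\mapsto z\cdot x$ on $\mathbb G_{m,R}$ glues with $f$ to a map $\bbA^1_R\to X$. By (T3) for $R[t^{\pm1},z]$, the two equivariant structures glue as well. So $f$ is effective if and only if $y$ is constant.\smallskip\\
\emph{Step 2: induction on $\dim R$.} By Lemma \ref{formal} iii) we may assume that $R$ is reduced. Let $K$ be its total ring of fractions. Proposition \ref{generic}, applied to the irreducible components, gives $x'\in X(K)$ and an invariant isomorphism $\varphi\colon x'\simeq y$ over $F\otimes_RK$. This settles the case $\dim R=0$.

Let $\dim R>0$. By induction, $f$ is effective over every quotient $R/J$ of smaller dimension. This gives compatible points $x_J\in X(R/J)$ and invariant isomorphisms $\psi_J\colon x_J\simeq y$ over $F/JF$. By (T1) all $x_J$ come from one point $x\in X(R)$. By (T2) the $\psi_{\fm^m}$ give an invariant isomorphism $\hat\psi\colon x\simeq y$ over $\hat F$.

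Then $\varphi^{-1}\hat\psi$ is an invariant point of $\Isom(x_K,x')$ with values in $\hat F\otimes_RK$. It is constant by Lemma \ref{descent} i), again applied to each component. So we may assume that $x'=x_K$, and that $\varphi=\hat\psi$ over $\hat F\otimes_RK$.

Choose a non-zero divisor $b\in\fm$ such that $\varphi$ is defined and invariant over $F[1/b]$, and such that $\Aut(x)$ is separated over $R[1/b]$. Let $F'$ be the $b$-adic completion of $F$. By (T2) the $\psi_{(b^m)}$ give an invariant isomorphism $\psi'\colon x\simeq y$ over $F'$, which induces $\hat\psi$.

The map $F'[1/b]\to\hat F\otimes_RK$ is injective, because the elements of both rings are determined by their coefficients in $K$. Hence $\varphi=\psi'$ over $F'[1/b]$. By (T3) they glue to an isomorphism $x\simeq y$ over $F$. It is invariant, because this can be checked over $F_1[1/b]$ and over the $b$-adic completion of $F_1$. Thus $y$ is constant. \qed

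\subsection{The stack of fixed points}

\begin{proof}[Proof of Theorem C ii)]
The stack $X^0$ is a retract of $X^\pm$. So by (T1), condition (V) holds if one of the three stacks is algebraic. In view of part i), it remains to prove that (V) implies the algebraicity of $X^0$, and that the condition on N\'eron models implies (V).

We use Artin's criterion in the form \cite[Thm.~A]{Ha17}. The stack $X^0$ is limit preserving. It is homogeneous, because $X$ is and because $\Gm^r\times-$ preserves the relevant pushouts. By (T5), its automorphisms, deformations and obstructions are given by the coherent functors $\Ext^i(\bbL_0,-)$ for $i=-1,0,1$. For a complete noetherian local ring $(R,\fm)$, the functor $X^0(R)\to\lim X^0(R/\fm^m)$ is fully faithful by (T1) for the $\Isom$-spaces. The only remaining condition is that every formal point $\hat\xi$ is effective.

After a finite \'etale extension of $R$, the point $\hat\xi$ lifts along \eqref{cover}. Both (V) and the condition on N\'eron models pass to $X'$. So we may assume that $X/S$ is of finite presentation.\smallskip\\
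\emph{(a) If $\hat\xi$ is effective over $R/J$ with $J^2=0$, then it is effective.} By (T5), the groupoid of lifts to $R$ has the form \eqref{cone} with $E^i$ replaced by $E^i\otimes J$, where $E^\bullet$ is dual to $\bbL_0$. The same holds for $R/\fm^m$ with the image $J_m$ of $J$. The claim follows since $J=\lim J_m$ with surjective transition maps.\smallskip

Let $x\in X(R)$ be the point underlying $\hat\xi$, and let $G$ be its automorphism group in $[X/\Gm]$. Lifts of $x$ to $X^0$ are the homomorphic sections of $G\to\Gm$. By (T2), $\hat\xi$ gives $\hat\lambda\in G(R\langle t^{\pm1}\rangle)$ with $\hat\lambda(t_1t_2)=\hat\lambda(t_1)\hat\lambda(t_2)$. Here $R\langle t^{\pm1}\rangle$ is the $\fm$-adic completion of $R[t^{\pm1}]$.

Suppose that $R$ is a domain with fraction field $K$. Then $R\langle t^{\pm1}\rangle\subset R\pot{t-1}$ is a domain, so $\hat\lambda_K$ lands in $G_K^\circ$. Choose an affine normal subgroup $N\subset G_K^\circ$ such that $A=G^\circ_K/N$ is an abelian variety, cf.\ \cite[Thm.~2]{Bri17}. Let $\bar\lambda\in A(R\langle t^{\pm1}\rangle\otimes_RK)$ be the image of $\hat\lambda$.\smallskip\\
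\emph{(b) Let $R$ be reduced of positive dimension. If $\bar\lambda=0$ for every irreducible component, and $\hat\xi$ is effective over all quotients of smaller dimension, then $\hat\xi$ is effective.} On each component, $\hat\lambda_K$ lands in $N$, which is closed in some $\mathrm{GL}_r$. Write it as a matrix $\sum_de_dt^d$. The $e_d\in M_r(K)$ are orthogonal idempotents, so almost all of them vanish. Hence $\hat\lambda_K\in G(K[t^{\pm1}])$.

Spread this out to a homomorphic section over $R[1/b]$, where $b\in\fm$ is a non-zero divisor and $G$ is separated over $R[1/b]$. The sections over the rings $R/b^m$ give, by (T2), a point of $G$ over the $b$-adic completion of $R[t^{\pm1}]$. The two points agree after inverting $b$, since both induce $\hat\lambda$ generically. By (T3) they glue to a homomorphic section over $R$ which induces $\hat\lambda$.\smallskip\\
\emph{(c) Condition \textup{(V)} implies that $\bar\lambda=0$ for every domain $R$ of positive dimension.} Choose a local injection of $R$ into a complete discrete valuation ring $V$. Over $V$, the point $\hat\lambda$ comes from a homomorphism $\Gm\to G$. Every homomorphism from $\Gm$ to an abelian variety is trivial, and $R\langle t^{\pm1}\rangle\to V\langle t^{\pm1}\rangle$ is injective. So $\bar\lambda=0$.\smallskip

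By (a), (b), (c) and induction on $\dim R$, condition (V) implies that $X^0$ is algebraic.

Finally, let $R=V$, and assume the condition on N\'eron models. The variety $A$ is a quotient of $\Aut(x_K)^\circ$, because $G_K^\circ/\Aut(x_K)^\circ$ is affine. Since $V\to V\langle t^{\pm1}\rangle$ is regular, $\bar\lambda$ extends to the N\'eron model $\calN$ of $A$ by (T4). This gives compatible homomorphisms $\Gm\to\calN$ over the rings $V/\fm^m$. The first one is trivial by assumption, so all are trivial by the rigidity of tori. Hence $\bar\lambda=0$, and (b) gives (V).
\end{proof}

\begin{ex}\label{tate}
Condition (V) can fail, for the same reason as Tannaka duality \cite{HR19}. Let $E$ be a semi-abelian scheme over $S=\Spec k\pot q$ whose generic fiber is an elliptic curve and whose special fiber is $\Gm$. Let $X=BE$ with the trivial action. Then $X^0=\underline{\Hom}(\Gm,E)\times BE$. There are compatible isomorphisms $\Gm\simeq E$ modulo all powers of $q$, but there is no non-trivial homomorphism $\Gm\to E$ over $S$. So none of $X^0$, $X^\pm$ is algebraic.
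\end{ex}

\section{Hyperbolic localization for stacks}\label{s4}

Assume that (V) holds, so that $X^0$ and $X^\pm$ are algebraic.

\begin{lem}\label{etale}
The map $X^0\to X^+\times_XX^-$ is \'etale.
\end{lem}
\begin{proof}
Consider a point of $X^0$ and a square-zero thickening with ideal $J$. By (T5), its deformations in $X^0$, $X^+$, $X^-$ and $X$ are governed by the product of the complexes $\RHom(\bbL_d,J)$ over $d=0$, over $d\ge0$, over $d\le0$ and over all $d$, respectively. These four complexes form a homotopy cartesian square. So the map is formally \'etale, and it is locally of finite presentation.
\end{proof}

Thus \eqref{three} is defined. By \S\ref{contraction}, Theorem C iii) reduces to the invertibility of $\beta_X(\calA)$ for monodromic $\calA$.

\subsection{Regular base change and purity}

\begin{lem}\label{regular}
Consider an almost cartesian square \eqref{square} of locally noetherian algebraic stacks over $S$.\smallskip\\
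i) If $f$ is smooth or $g$ is regular, then the exchange map is invertible on $D^+(Y)$.\smallskip\\
ii) Let $T/S$ be locally of finite type, and let $f$ be a $T$-morphism between stacks which are regular over $T$. For $\calB\in D^+(T)$, the stalk of $f^!(\calB|_Y)$ at a geometric point is, naturally in $\calB$, a shift of the stalk of $\calB$ at its image. If the square arises by base change along a map $T'\to T$ locally of finite type, then the exchange map is invertible on $\calB|_Y$.
\end{lem}
\begin{proof}
If $f$ or $g$ is smooth, i) is Poincar\'e duality and smooth base change. So in both parts we may pass to affine charts and assume that $f$ is a closed immersion. Then i) amounts to base change for the direct image from the open complement. This follows from smooth base change and (T4).

For ii), localize $Y$ at a point of $Z$, lying above $t\in T$. The fibers $Z_t\subset Y_t$ are regular, and $Z$ is flat over $T$. So $Z$ is cut out by functions $y_1,\dots,y_c$ which restrict to part of a regular system of parameters of $Y_t$. They define a map $Y\to\bbA^c_T$ which is flat, with geometrically regular closed fiber $Z_t$. Since $T$ is excellent, this map is regular by Andr\'e's theorem \cite{An74}.

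By i) we are reduced to the zero section $T\to\bbA^c_T$. There both claims follow from Poincar\'e duality for $\bbA^c_T\to T$, because the composition of the two maps is the identity.
\end{proof}

\subsection{Formal charts}
We check that $\beta_X(\calA)$ is invertible at a point $t$ of a smooth affine chart $T\to X^0$. For a map \eqref{cover}, the stacks $X'^0$ and $X'^\pm$ are algebraic, and they are \'etale over $X^0$ and $X^\pm$ by infinitesimal lifting. So we may assume that $X/S$ is of finite presentation.

Embed $T$ into some $\bbA^m_S$, and replace $S$ by the spectrum of the local ring of $\bbA^m_S$ at $t$. This is allowed by Lemma \ref{regular} i). Now $S$ is local with residue field $k$, and the point in question is a $k$-point $\xi$ of $X^0$.

\begin{lem}\label{chart}
There is a graded ring $B$, of finite type over a complete noetherian local ring $B_0$, and a homogeneous maximal ideal $\fm\subset B$ with residue field $k$, with the following properties. Put $U=\Spec\hat B_\fm$ and $U_m=\Spec B/\fm^{m+1}$, and let $U^0,U^\pm\subset U$ be the preimages of $(\Spec B)^0,(\Spec B)^\pm$.\smallskip\\
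i) There are regular maps $U\to X$, $U^\pm\to X^\pm$ and $U^0\to X^0$, compatible with $i^\pm$ and $p^\pm$, which send the closed point to $\xi$ and its images. The maps $U_m\to X$ are compatibly equivariant.\smallskip\\
ii) Let $N\ge1$, and let $\Gm$ act through $[N]$. A finite $U$-scheme whose restrictions to the $U_m$ are compatibly equivariant is the pullback of a finite equivariant scheme over $\Spec B$.
\end{lem}
\begin{proof}
Let $(O,\fm_O)$ be the completion of $\calO(S)$, and put $H^i=\Ext^i(\xi^*\bbL_{X/S},k)$. These are finite dimensional graded vector spaces. Let $P=O[x_1,\dots,x_r]$, where the $x_i$ form a homogeneous basis of the dual of $H^0$. Put $\fm=(\fm_O,x)$ and $J_1=\fm^2+\fm_OP$. The universal first order deformation $g_1\colon\Spec P/J_1\to X$ of $\xi$ is equivariant.

Given an equivariant map $g_m\colon\Spec P/J_m\to X$, the obstruction to extending it to $P/\fm J_m$ is an element of weight zero in $H^1\otimes J_m/\fm J_m$. Let $J_{m+1}$ be the smallest ideal between $\fm J_m$ and $J_m$ modulo which this element vanishes. It is homogeneous, and by (T5) we can choose an equivariant extension $g_{m+1}$.

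Ignoring the gradings, this is Schlessinger's construction of a versal deformation \cite[Thm.~2.11]{Sch68}. So $C=\lim P/J_m$ is a versal ring for $X$ at $\xi$, and (T1) gives a map $U=\Spec C\to X$. By Artin algebraization \cite[Tag 0DR0]{StaPro}, a versal ring is the completed local ring of a smooth chart. In particular, $U\to X$ is regular.

The rings $C/\fm^m$ are graded. Put $B=\bigoplus_d\lim_m(C/\fm^m)_d$. By Gordan's lemma, $B_0$ is a quotient of a power series ring over $O$ in finitely many monomials of weight zero, and each $B_d$ is generated over $B_0$ by finitely many monomials. Hence $B=B_0[x]$ and $B/\fm^m=C/\fm^m$. The same formula, applied to a finite $C$-algebra with compatibly graded truncations, gives a finite graded $B$-algebra with the same truncations. This proves ii), which is a special case of \cite[Thm.~1.6]{AHR25}.

An artinian point of $U^\pm$ is an equivariant map $(\bbA^1)^\pm\to U_m$ for some $m$, and similarly for $U^0$. Composing with $U_m\to X$ and using (T1), we get compatible maps $U^\pm\to X^\pm$ and $U^0\to X^0$.

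We claim that these maps are versal, and hence regular. A lifting problem for $U^\pm\to X^\pm$ along a small extension $R'\to R$ of artinian rings is an equivariant lifting problem for $U_m\to X$ along $\bbA^1_R\subset\bbA^1_{R'}$, with $m\gg0$. It has a non-equivariant solution, because $U$ is the completion of a smooth chart. By (T5) it has an equivariant one. The case of $U^0$ is the same.
\end{proof}

Let $\beta_U$ be the exchange map of the cartesian square formed by $U^0$, $U^\pm$ and $U$.

\begin{lem}\label{onchart}
If $\calA\in D^+(X)$ is monodromic, then $\beta_U(\calA|_U)$ is an isomorphism.
\end{lem}
\begin{proof}
The source and the target of $\beta_U$ are left exact, and their cohomology sheaves commute with filtered colimits of sheaves. So we may assume that $\calA=\calF$ is a sheaf, and we may pass to filtered colimits and to right resolutions.

Let $\rho_N\colon X\to X_N$ be the quotient by $\Gm$ acting through $[N]$. Smooth base change and Lemma \ref{kummer} give
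\[
\operatorname{colim}_N\rho_N^*R^0\rho_{N*}\calF=\operatorname{colim}_NR^0\pr_*[N]^*a^*\calF=R^0\pr_*\pi^*a^*\calF=\calF.
\]
So we may assume that $\calF=\rho_N^*\calG$. On the noetherian stack $X_N$, every sheaf is a filtered colimit of constructible sheaves \cite{HR23}. So let $\calG$ be constructible.

We argue as in [SGA 4, IX 2.14]. Stratify $X_N$ by normal substacks on which $\calG$ becomes constant over connected finite \'etale covers. Normalize the closures of the strata in these covers. This gives finite maps $f_\nu\colon Z_\nu\to X_N$ such that $f_\nu^*\calG$ is a constant sheaf $M_\nu$ on a dense open substack. By normality this identification extends to a map $f_\nu^*\calG\to M_\nu$, and the resulting map $\calG\to\bigoplus_\nu f_{\nu*}M_\nu$ is injective. Iterating, we obtain a right resolution of $\calG$.

We are reduced to $\calF=f_*M$, where $M$ is constant and $f\colon Z\to X$ is finite and equivariant for the action through $[N]$. By Lemma \ref{chart} ii), the sheaf $\calF|_U$ is then the pullback of a monodromic sheaf on $\Spec B$. Theorem \ref{spaces} applies to $\Spec B$ over $\Spec B_0$. Since $U\to\Spec B$ is regular, Lemma \ref{regular} i) finishes the proof.
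\end{proof}

\subsection{End of the proof of Theorem C}
Put $X^0_U=X^0\times_XU$, $X^\pm_U=X^\pm\times_XU$ and $W^\pm=U^\pm\times_{X^\pm}X^0$. The square defining $\beta_U$ is the outer square of the diagram
\[
\begin{CD}
U^0 @>>> W^- @>>> U^-\\
@VVV @VVV @VVV\\
W^+ @>>> X^0_U @>>> X^-_U\\
@VVV @VVV @VVV\\
U^+ @>>> X^+_U @>>> U
\end{CD}
\]
of stacks locally of finite type over $U$. The upper right and the lower left square are cartesian. The lower right square is almost cartesian by Lemma \ref{etale}. So is the upper left square, because
\[
W^+\times_{X^0_U}W^-=U^0\times_{X^+\times_XX^-}X^0
\]
is \'etale over $U^0$, and the map from $U^0$ is a section.

Hence $\beta_U(\calA|_U)$ is a composition of four maps, induced by the exchange maps of the upper right, the lower right, the upper left and the lower left square, in this order. We examine them with Lemma \ref{regular}.

The first square is the base change along $X^0\to X^-$ of a map between stacks which are regular over $X^-$. Its exchange map is evaluated on the pullback of $(p^-)^!\calA$. It is invertible by Lemma \ref{regular} ii).

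The last exchange map is evaluated on the pullback of $(p^+)^*\calA$. It is invertible by Lemma \ref{regular} i), applied to the regular maps $X^+_U\to X^+$ and $U^+\to X^+$, and by horizontal pasting.

The second exchange map is the pullback to $X^0_U$ of
\[
\beta:=\beta_X(\calA)\colon\ \calB^-:=(i^-)^*(p^-)^!\calA\longrightarrow(i^+)^!(p^+)^*\calA=:\calB^+,
\]
again by Lemma \ref{regular} i).

Precomposed with pullback to $X^0_U$, the third exchange map is a transformation $\varepsilon\colon\Phi\to\Phi'$ of functors $D^+(X^0)\to D^+(U^0)$. All four corners of the upper left square are regular over $X^0$. By Lemma \ref{regular} ii), the stalks of $\Phi\calB$ and of $\Phi'\calB$ at the closed point of $U^0$ are, naturally in $\calB$, shifts of the stalk of $\calB$ at $\xi$.

By Lemma \ref{onchart}, the composition of the second and third maps,
\[
\varepsilon_{\calB^+}\circ\Phi(\beta)=\Phi'(\beta)\circ\varepsilon_{\calB^-},
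\]
is an isomorphism. The left side shows that $\beta$ is injective on the cohomology of the stalks at $\xi$. The right side shows that it is surjective. This proves Theorem C iii). \qed

\section{Functorial properties}\label{s5}

The following deduction is the one of \cite[\S3]{Ri19}.

\begin{cor}\label{functorial}
Let $X/S$ be as in Theorem B or Theorem C iii). Let $f\colon S'\to S$ be a morphism of schemes, with $S'$ excellent in the second case. On monodromic complexes, the functors $L^\pm$ commute up to natural isomorphism\smallskip\\
i) with $f^*$, and with $f_*$ if $f$ is quasi-compact and quasi-separated;\smallskip\\
ii) with $f_!$ and $f^!$ if $f$ is separated and of finite presentation;\smallskip\\
iii) with nearby cycles if $S$ is the spectrum of a henselian discrete valuation ring.
\end{cor}
\begin{proof}
The formation of $X^0$ and $X^\pm$ commutes with base change. So $L^+$ commutes with $f^*$ and $f_!$, and $L^-$ commutes with $f_*$ and $f^!$. Under the stated conditions, these four functors preserve monodromic complexes by Lemma \ref{tame} i). On such complexes $L^-\simeq L^+$, both over $S$ and over $S'$. This proves i) and ii).

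For iii), pass to the strict henselization of $S$. Nearby cycles are then computed by pulling back to the geometric generic point $\bar\eta$, pushing forward along the affine map $\bar\eta\to S$, and pulling back to the geometric closed point. Apply i) to each of the three steps. The resulting isomorphism is Galois equivariant by naturality.
\end{proof}

\begin{thebibliography}{AHHR24}

\bibitem[AHHR24]{AHHR24} J.~Alper, J.~Hall, D.~Halpern-Leistner, D.~Rydh, \emph{Artin algebraization for pairs with applications to the local structure of stacks and Ferrand pushouts}, Forum Math. Sigma 12 (2024), arXiv:2205.08623.

\bibitem[AHR20]{AHR20} J.~Alper, J.~Hall, D.~Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. 191 (2020).

\bibitem[AHR25]{AHR25} J.~Alper, J.~Hall, D.~Rydh, \emph{The \'etale local structure of algebraic stacks}, arXiv:1912.06162, version of 2025.

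\bibitem[An74]{An74} M.~Andr\'e, \emph{Localisation de la lissit\'e formelle}, Manuscripta Math. 13 (1974).

\bibitem[Bh16]{Bh16} B.~Bhatt, \emph{Algebraization and Tannaka duality}, Camb. J. Math. 4 (2016).

\bibitem[BLR90]{BLR90} S.~Bosch, W.~L\"utkebohmert, M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[Br03]{Br03} T.~Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups 8 (2003).

\bibitem[Bri17]{Bri17} M.~Brion, \emph{Some structure theorems for algebraic groups}, Proc. Sympos. Pure Math. 94 (2017).

\bibitem[De25]{De25} P.~Descombes, \emph{Hyperbolic localization in Donaldson--Thomas theory}, arXiv:2506.22400.

\bibitem[DG14]{DG14} V.~Drinfeld, D.~Gaitsgory, \emph{On a theorem of Braden}, Transform. Groups 19 (2014).

\bibitem[FS21]{FS21} L.~Fargues, P.~Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

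\bibitem[GL96]{GL96} O.~Gabber, F.~Loeser, \emph{Faisceaux pervers $\ell$-adiques sur un tore}, Duke Math. J. 83 (1996).

\bibitem[Ha17]{Ha17} J.~Hall, \emph{Openness of versality via coherent functors}, J. reine angew. Math. 722 (2017), arXiv:1206.4182.

\bibitem[HR19]{HR19} J.~Hall, D.~Rydh, \emph{Coherent Tannaka duality and algebraicity of Hom-stacks}, Algebra Number Theory 13 (2019).

\bibitem[HR23]{HR23} J.~Hall, D.~Rydh, \emph{Mayer--Vietoris squares in algebraic geometry}, J. London Math. Soc. 107 (2023), arXiv:1606.08517.

\bibitem[HL14]{HL14} D.~Halpern-Leistner, \emph{On the structure of instability in moduli theory}, arXiv:1411.0627.

\bibitem[KPS24]{KPS24} T.~Kinjo, H.~Park, P.~Safronov, \emph{Cohomological Hall algebras for 3-Calabi--Yau categories}, arXiv:2406.12838.

\bibitem[LMB00]{LMB00} G.~Laumon, L.~Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem[LZ12]{LZ12} Y.~Liu, W.~Zheng, \emph{Enhanced six operations and base change theorem for higher Artin stacks}, arXiv:1211.5948.

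\bibitem[Ol06]{Ol06} M.~Olsson, \emph{Deformation theory of representable morphisms of algebraic stacks}, Math. Z. 253 (2006).

\bibitem[Ph24]{Ph24} K.~B.~Pham, \emph{The integral identity conjecture in motivic homotopy theory}, arXiv:2411.19699.

\bibitem[Ri19]{Ri19} T.~Richarz, \emph{Spaces with $\Gm$-action, hyperbolic localization and nearby cycles}, J. Algebraic Geom. 28 (2019), 251--289, arXiv:1611.01669.

\bibitem[Rim80]{Rim80} D.~S.~Rim, \emph{Equivariant $G$-structure on versal deformations}, Trans. Amer. Math. Soc. 257 (1980).

\bibitem[Ro22]{Ro22} M.~Romagny, \emph{Algebraicity and smoothness of fixed point stacks}, arXiv:2205.11114.

\bibitem[Sch68]{Sch68} M.~Schlessinger, \emph{Functors of Artin rings}, Trans. Amer. Math. Soc. 130 (1968).

\bibitem[StaPro]{StaPro} The Stacks Project, \texttt{https://stacks.math.columbia.edu}.

\bibitem[TV08]{TV08} B.~To\"en, G.~Vezzosi, \emph{Homotopical algebraic geometry II}, Mem. Amer. Math. Soc. 193 (2008).

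\bibitem[Ve83]{Ve83} J.-L.~Verdier, \emph{Sp\'ecialisation de faisceaux et monodromie mod\'er\'ee}, Ast\'erisque 101--102 (1983).

\end{thebibliography}

\end{document}
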